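\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\renewcommand{\phi}{\varphi}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
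\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\chW}{{}^{s}\!W}
\newcommand{\hV}{\tilde{V}}
\newcommand{\two}{\widetilde{2}}
\newcommand{\lt}{L^{\mathrm{taut}}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\quot}{/^{\mathbb{L}}}
\newcommand{\dnil}[1]{\sqrt[\delta]{#1}}

\title{Sheared Witt vectors beyond nilperfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Mathew, and Vologodsky showed that the sheared Witt vectors of $R$ form the universal derived $p$-complete $\delta$-Cartier ring $A$ with a map $R\to A/V$, provided that $(R/p)_{\red}$ is perfect. We prove that a universal ring exists if and only if every residue field of $R/p$ is perfect, and that it is then the ring of sheared Witt vectors. For an arbitrary derived $p$-complete ring $R$, we prove the universal property for the derived global sections of the sheared Witt vectors, which lie in degrees $0$ and $1$.
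\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we find the exact range of validity of the universal property of the sheared Witt vectors $\chW$. We also show that a derived form of this property holds for all derived $p$-complete rings.

The functor $\chW$ is due to Drinfeld \cite{Dri} and Lau \cite{Lau}, and extends a construction of Zink \cite{Zink}. It supplies the coefficients for the Dieudonn\'e theory of Hoff and Lau \cite{HL}. A ring $R$ is called \emph{nilperfect} if $R_{\red}$ is a perfect $\FF_p$-algebra, and for such a ring
\[
\chW(R)=W(R)\times_{Q(R)}\varprojlim_\phi Q(R),\qquad Q(R)=W(R)/\hat W(R).
\]
Here $\phi$ is the Frobenius, and $\hat W(R)$ is the ideal of finitely supported Witt vectors with nilpotent components. Nilperfect rings form a basis of the fpqc topology, and $\chW$ extends to a sheaf on all $p$-nilpotent rings. Bhatt, Mathew, and Vologodsky \cite{BMV} characterized $\chW(R)$ in terms of the following structure.

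\begin{definition}[{Magidson \cite{Mag}, Drinfeld; see \cite[Defs.~5.1, 5.25]{BMV}}]
By a \emph{Cartier ring} we mean a $\delta$-ring $A$, with Frobenius $\phi$, and an additive map $\hV\colon A\to A$ satisfying $a\hV(b)=\hV(\phi(a)b)$ and the following conditions.
\begin{enumerate}
\item If $p>2$, then $\phi\hV(a)=pa$ and $\delta\hV(a)=a-p^{p-2}\hV(a^p)$. We also write $V$ for $\hV$ in this case.
\item If $p=2$, then $\phi\hV(a)=\two a$ and $\delta\hV(a)=-a+\hV(\two\delta(a))$, where $\two=\phi\hV(1)$ satisfies $\two^2=4$ and $\delta(\two)=-1$.
\end{enumerate}
These are the $\delta$-Cartier rings of \cite{BMV} for $p>2$, and the $\delta$-\~Cartier rings for $p=2$. Let $\cC$ be the category of derived $p$-complete Cartier rings. For a derived $p$-complete ring $R$, define
\[
h_R\colon\cC\to\mathrm{Set},\qquad h_R(A)=\Hom(R,A/\hV).
\]
\end{definition}

\begin{theorem}[{\cite[Th.~5.60, Def.~5.70]{BMV}}]\label{thm:BMV}
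Let $R$ be a derived $p$-complete ring with $(R/p)_{\red}$ perfect. Then $h_R$ is corepresented by an object $\chW(R)$. If $R$ has bounded $p$-power torsion, this object is $\varprojlim_n\chW(R/p^n)$.
\end{theorem}

Thus $\chW$ is a partially defined left adjoint of $A\mapsto A/\hV$. We ask what the full domain of this adjoint is, and what replaces it outside that domain. Both answers use the following cosimplicial ring.

\begin{construction}\label{cons:cover}
For any ring $R$, put
\[
R'=R\otimes_{\ZZ[t_x\,:\,x\in R]}\ZZ[t_x^{1/p^\infty}:x\in R],\qquad t_x\mapsto x.
\]
This is a faithfully flat $R$-algebra. Its tensor powers over $R$ are free $R$-modules, and are semiperfect modulo $p$. Suppose $R$ is derived $p$-complete, and let $R^\bullet$ be the termwise derived $p$-completion of the \v Cech conerve of $R\to R'$. Each $R^m$ is discrete, since the Tate module of a free $R$-module embeds in a product of copies of $T_pR=0$. Theorem~\ref{thm:BMV} gives a cosimplicial object $\chW(R^\bullet)$ of $\cC$, and we set
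\[
\chW(R)=H^0(\chW(R^\bullet)).
\]
If $R$ has bounded $p$-power torsion, so does each $R^m$, and $\chW(R)=\varprojlim_n\chW(R/p^n)$ by the sheaf property. The next theorem shows that the notation is consistent with Theorem~\ref{thm:BMV} in all cases.
\end{construction}

\subsection{Rings with perfect residue fields}

\begin{theorem}[Cf.~\S\ref{ss:sharp}]\label{thm:A}
For a derived $p$-complete ring $R$, the following are equivalent.
\begin{enumerate}
\item The functor $h_R$ is corepresentable.
\item The category of $A\in\cC$ equipped with an isomorphism $R\simeq A/\hV$ has an initial object.
\item The residue field of $R/p$ at every prime ideal is perfect.
\item The map $\chW(R)\to R$ is surjective.
\item $H^1(\chW(R^\bullet))=0$.
\end{enumerate}
When they hold, the universal object in \textup{(1)} and \textup{(2)} is $\chW(R)$.
\end{theorem}

\begin{example}
Condition (3) is strictly weaker than the hypothesis of Theorem~\ref{thm:BMV}. The ring
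\[
R=\FF_p+t\,\FF_p[t^{1/p^\infty}]
\]
is reduced, and is not perfect because $t^{1/p}\notin R$. Its residue fields are perfect, since $R[1/t]$ is perfect and $(R/t)_{\red}=\FF_p$. Theorem~\ref{thm:A} therefore gives the universal property for $R$, and also for the $p$-completion of $\ZZ_p+t\,\ZZ_p[t^{1/p^\infty}]$. On the other hand, no universal object exists for $\FF_p[t]$, for $\ZZ_p\langle t\rangle$, or for an imperfect field.
\end{example}

\subsection{The left adjoint on all $p$-complete rings}

The hypothesis on $R$ can be dropped if one keeps the whole complex $\chW(R^\bullet)$. Let $\cD$ be the $\infty$-category obtained from the category $\cC^\Delta$ of cosimplicial objects by inverting quasi-isomorphisms. It contains $\cC$ as a full subcategory.

\begin{theorem}[Cf.~\S\ref{ss:general} and Theorem~\ref{thm:derived}]\label{thm:B}
Let $R$ be any derived $p$-complete ring. For $A^\bullet\in\cD$, reduction modulo $\hV$ gives an equivalence
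\[
\Map_{\cD}(\chW(R^\bullet),A^\bullet)\xrightarrow{\ \sim\ }\Hom(R,H^0(A^\bullet/\hV)).
\]
If $p>2$, then moreover $\Map(\Tot\chW(R^\bullet),A)\simeq\Map(R,A/V)$ for every $p$-complete derived $\delta$-Cartier ring $A$ in the sense of Magidson.
\end{theorem}

The last assertion is limited to odd $p$ because \cite{Mag} does not treat the modified Verschiebung. All other results include $p=2$.

\subsection{Flat cohomology of $\chW$}

The existence of a corepresenting object in $\cD$ is formal: it is a \v Cech--Alexander complex. Identifying it with $\chW(R^\bullet)$ amounts to a flat descent statement, which we obtain from the following result. Here $\lt$ is the taut cotangent complex of \cite{BMV}, and $B_n\Omega^1$ is the usual group of higher boundaries. Both are recalled below.

\begin{theorem}[Cf.~\S\ref{ss:general}]\label{thm:C}
For every derived $p$-complete ring $R$ there is a natural equivalence
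\[
\Tot\chW(R^\bullet)\simeq\fib\bigl(d\colon W(R)\to\lt_{W(R)}\bigr).
\]
This complex has cohomology only in degrees $0$ and $1$, and
\[
H^1(\chW(R^\bullet))/p\ \simeq\ \varinjlim_{n,\,C^{-1}}\Omega^1_{R/p}/B_n\Omega^1_{R/p}.
\]
If $R$ has bounded $p$-power torsion, the complex is $R\Gamma(\Spf R,\chW):=R\varprojlim_nR\Gamma_{\mathrm{fpqc}}(\Spec R/p^n,\chW)$.
\end{theorem}

The main step is to show that, modulo $p$, the fiber of $A\to\lt_A$ for a Cartier ring $A$ has a finite filtration whose graded pieces are explicit functors of $A/\hV$ (Proposition~\ref{prop:filtration}). Descent and the formula for $H^1$ are read off from this filtration. The residue fields enter through Proposition~\ref{prop:M}, which says when the direct limit above vanishes.

\begin{remark}[Earlier work]
The description of $R\Gamma(\Spf R,\chW)$ as a fiber is announced without proof in \cite[Rem.~1.20]{BMV}. So is the vanishing of higher cohomology for nilperfect rings, which is also reported in the introduction of \cite{Dri}. We prove these two statements because we need them, and claim no priority for them. Surjectivity of $\chW(R)\to R$ for nilperfect $R$ is in \cite[Prop.~3.46]{BMV} and \cite[\S2]{HL}. Propositions~\ref{prop:nilperf} and~\ref{prop:free} extend to all degrees results that \cite[Cor.~4.30, Props.~5.18, 5.47]{BMV} prove in degrees $\le1$. The use of taut extensions to study maps of Cartier rings comes from \cite{BMV}. Our \v Cech--Alexander argument is modeled on those for crystalline and prismatic cohomology in \cite{BdJ,BS}.
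\end{remark}

\subsection*{Notation and conventions}
We fix a prime $p$. Apart from auxiliary polynomial rings and \S\ref{ss:derived}, all rings are $\ZZ_{(p)}$-algebras, and free objects are formed over $\ZZ_{(p)}$. We write $K\quot p=K\otimes^{\LL}_{\ZZ}\FF_p$, and $K^\wedge_p$ for the derived $p$-completion. The colimit along Frobenius of a $\delta$-ring or $\FF_p$-algebra $A$ is $A_{\perf}$. The fpqc site is cut off at a suitable cardinal; the results do not depend on this choice.

\section{Preliminaries on the taut cotangent complex}

After recalling what we need from \cite{BMV}, we compute the taut cotangent complex of a $\delta$-nilperfect $\delta$-ring and of a free Cartier ring.

\subsection{Recollections}\label{ss:recall}

On any Cartier ring $\hV$ is injective, and $A\mapsto A/\hV$ is left adjoint to $W$ \cite[Props.~5.19, 5.48, Ths.~5.24, 5.35]{BMV}. For $p=2$ one has \cite[Lems.~5.26, 5.27]{BMV}
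\begin{equation}\label{eq:two}
\phi(\two)=2,\qquad \two\hV(a)=2\hV(a),\qquad \hV(\two\phi(a))=(2+\two)a.
\end{equation}
The subcategory $\cC$ of the category of Cartier rings is closed under limits and $\aleph_1$-filtered colimits, so it is reflective. In particular, its objects can be given by generators and relations. If $R$ is derived $p$-complete, then $W(R)=\varprojlim W_n(R)$ lies in $\cC$.

Let $A_0$ be a free $\delta$-ring. It is a polynomial ring, and its Frobenius is faithfully flat \cite[Lem.~2.11]{BS}. The group $A_0[V]=\bigoplus_{i\ge0}V^iA_0$ is a $p$-torsionfree $\delta$-ring in which $\phi V=p$ and $aV(b)=V(\phi(a)b)$. The free Cartier ring $A_0[\hV]$ on $A_0$ equals $A_0[V]$ if $p>2$. If $p=2$, it is the $\delta$-subring given by the exact sequence of $A_0$-modules
\begin{equation}\label{eq:nu}
0\to A_0[\hV]\to A_0[V]\xrightarrow{\nu}(A_0/2)_{\perf}\to0,\qquad \nu\Bigl(\sum_{i\geq 0} V^ib_i\Bigr)=\sum_{i\ge1}b_i^{1/2^i},
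\end{equation}
and for $i\ge1$ one has
\begin{equation}\label{eq:hVV}
\hV^i(b)=V^{i+1}(\phi b)-V^i(b),\qquad \hV^i(\two b)=2V^i(b).
\end{equation}
See \cite[Cons.~5.14, Prop.~5.38, Cor.~5.39]{BMV}. In both cases $A_0[\hV]/\hV=A_0$, by adjunction.

The cotangent complex $L_A$ of a $\delta$-ring carries a $\phi$-semilinear operator $F$ such that $pF$ is the map induced by $\phi$. It is derived from the formula
\[
F(dx)=x^{p-1}dx+d\delta(x)
\]
on $\Omega^1_A$. The \emph{taut cotangent complex} $\lt_A=(L_A[1/F])^\wedge_p$ is a complex of modules over the twisted Laurent ring $A_{\perf}[F^{\pm1}]$, and there is a relative version \cite[Cons.~4.12, Def.~4.21]{BMV}. For a $\delta$-map $A\to A'$ and a complex $K$ of $A$-modules with a semilinear operator $F$, we have
\begin{equation}\label{eq:bc}
(K\otimes^{\LL}_AA')[1/F]\simeq K[1/F]\otimes^{\LL}_{A_{\perf}}A'_{\perf}.
\end{equation}
In particular, if $A_{\perf}\simeq A'_{\perf}$, there is a triangle $\lt_A\to\lt_{A'}\to\lt_{A'/A}$.

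A \emph{taut extension} of $A$ is a square-zero extension of $\delta$-rings whose kernel $I$ is derived $p$-complete, with $\delta\colon I\to I$ bijective. Then $I$ is an $A_{\perf}[F^{\pm1}]$-module with $F=\delta$. Taut extensions by $I$ are classified by $\Ext^1(\lt_A,I)$, and sections of the trivial one by $\Hom(\lt_A,I)$ \cite[Th.~4.14]{BMV}. All taut extensions of $A$ split uniquely if and only if $H_0(\lt_A)=H_1(\lt_A)=0$.

\begin{lemma}[{\cite[Prop.~5.58, Ths.~5.21, 5.50]{BMV}}]\label{lem:lift}
Let $A\in\cC$ and let $A'\to A$ be a taut extension. Then $A'$ has a unique Cartier structure for which $A'\to A$ is a map in $\cC$, and $A'/\hV\simeq A/\hV$. Every $\delta$-section $A\to A'$ is a map of Cartier rings.
\end{lemma}

Finally, an element $a$ of a $\delta$-ring $A$ is \emph{$\delta$-nilpotent} if all $\delta^i(a)$ are nilpotent and almost all vanish. These elements form a $\delta$-ideal $\dnil A$, and $A$ is \emph{$\delta$-nilperfect} if $A/\dnil A$ is perfect. For a nilperfect ring $R$, the ring $\chW(R)$ is a $\delta$-nilperfect object of $\cC$ with $\chW(R)/\hV=R$ \cite[Props.~3.38, 3.46, Exs.~3.59, 5.12, 5.31]{BMV}.

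\subsection{$\delta$-nilperfect $\delta$-rings}

\begin{proposition}\label{prop:nilperf}
If $A$ is $\delta$-nilperfect, then $\lt_A=0$.
\end{proposition}

\begin{proof}
Grade the free $\delta$-ring on $x$ by $\deg\delta^i(x)=p^i$, and let $\Lambda_r$ be its quotient by the part of degree $>r$. This is a $\delta$-ring, finite and free over $\ZZ_{(p)}$. For every $\delta$-ring $A'$, the set $\dnil{A'}$ is the increasing union of the sets $\Hom_\delta(\Lambda_r,A')$. In particular, $\phi$ is locally nilpotent on $\dnil{A'}$.

Each $H_i(L_{\Lambda_r})$ is finitely generated over $\ZZ_{(p)}$. Resolving $\Lambda_r$ by free $\delta$-rings on homogeneous generators of positive degree, we see that $H_i(L_{\Lambda_r})$ is graded in positive degrees and that $F$ multiplies degrees by $p$. Hence $L_{\Lambda_r}[1/F]=0$.

Put $A_1=A/\dnil A$. The functor $A'\mapsto(\Hom_\delta(\Lambda_r,A'))_{r\ge1}$, from $\delta$-$A$-algebras to sequences of sets, has a left adjoint. Let $P_\bullet\to A_1$ be the standard simplicial resolution for this adjunction. Each $P_n$ is a tensor product of $A$ with copies of the rings $\Lambda_r$, so $L_{P_n/A}[1/F]=0$ by \eqref{eq:bc}.

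We claim that $P_\bullet\to A_1$ is a weak equivalence. The ideal of $P_n$ generated by $\dnil A$ and the augmentation ideals of the factors $\Lambda_r$ has quotient $A_1$. It lies in $\dnil{P_n}$, which maps to zero in the perfect ring $A_1$. So $P_n\to A_1$ is surjective with kernel $\dnil{P_n}$. By construction, $\Hom_\delta(\Lambda_r,P_\bullet)$ is homotopy equivalent to $\Hom_\delta(\Lambda_r,A_1)$, which is a point. Taking the union over $r$ shows that $\dnil{P_\bullet}$ is contractible, which proves the claim.

It follows that $L_{A_1/A}[1/F]=0$. Since $A_{\perf}=A_1$, we get $\lt_A\simeq\lt_{A_1}$. The latter vanishes because $pF$, and hence $p$, is invertible on $L_{A_1}$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $E$ be a $p$-torsionfree $\delta$-ring and $I\subset pE$ a $\delta$-ideal. If $\lt_{E/I}=0$, then $\lt_E=0$.
\end{lemma}

\begin{proof}
The composite $E/p=E\quot p\to(E/I)\quot p\to\pi_0((E/I)\quot p)=E/p$ of maps of animated $\FF_p$-algebras is the identity. Taking cotangent complexes over $\FF_p$, we see that the $F$-equivariant map $H_*(L_E\quot p)\to H_*(L_{E/I}\quot p)$ is injective. By hypothesis $F$ is locally nilpotent on the target, so it is locally nilpotent on the source.
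\end{proof}

\subsection{Free Cartier rings}

\begin{proposition}\label{prop:free}
If $A_0$ is a free $\delta$-ring, then $\lt_{A_0}\xrightarrow{\sim}\lt_{A_0[\hV]}$.
\end{proposition}

\begin{proof}
Let $P=(A_0)_{\perf}$, which is flat over $A_0$. Consider the $p$-torsionfree $\delta$-rings
\[
E'=A_0[\hV]\otimes_{A_0}P\ \subset\ E=A_0[V]\otimes_{A_0}P.
\]
Note that $pE\subset E'$. Every element of $A_0[V]$ is carried into $A_0$ by a power of $\phi$, so all the rings in sight have perfection $P$. By flat base change, \eqref{eq:bc}, and $\lt_P=0$, we have $\lt_{A_0[\hV]/A_0}\simeq\lt_{E'/P}\simeq\lt_{E'}$. We must show that this vanishes.

There is a $\delta$-retraction $E\to P$ with $V^ib\mapsto p^i\phi^{-i}(b)$. Its kernel $J$ is spanned over $P$ by the elements
\[
\lambda_i(b)=V^ib-p^i\phi^{-i}(b),\qquad i\ge1,\ b\in A_0.
\]
We have $\phi\lambda_i(b)=p\lambda_{i-1}(b)$, where $\lambda_0=0$. So $\psi=\phi/p$ is a locally nilpotent endomorphism of $J$. Also $J^2\subset pE\cap J=pJ$, because $V(a)V(b)=pV(ab)$. For $x\in J$,
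\[
\delta(x)=\psi(x)-x^p/p,\qquad \delta(p^mx)\equiv p^m\psi(x)\pmod{p^{m+1}J}\quad(m\ge1).
\]
Hence each $p^mJ$ is a $\delta$-ideal, and $\delta$ is locally nilpotent on $pJ/p^2J$.

We claim that each $x\in J\cap E'$ satisfies $\delta^n(x)\in pJ$ for $n\gg0$. For $p>2$ this is clear, since $\delta\equiv\psi$ modulo $pJ$. Let $p=2$. On the square-zero ideal $J/2J$ the map $\delta$ is additive and $\phi$-semilinear. Expanding the square gives
\[
\lambda_i(b)^2=2^i\lambda_i(b^2)-2^{i+1}\phi^{-i}(b)\lambda_i(b).
\]
Thus, modulo $2J$,
\[
\delta\lambda_i(b)\equiv\lambda_{i-1}(b)\quad(i\ge2),\qquad
\delta\lambda_1(b)\equiv\lambda_1(b^2)\equiv\lambda_1(\phi b)=b\lambda_1(1).
\]
Extend $\nu$ to a $P$-linear map $E\to P/2$. It vanishes on $E'$ and sends $\lambda_i(b)$ to $b^{1/2^i}$. The congruences give $\delta^n(x)\equiv\nu(x)^{2^n}\lambda_1(1)$ for $x\in J$ and $n\gg0$, which proves the claim.

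Since $J^3\subset p^2J$, all elements of $(J\cap E')/p^2J$ are therefore $\delta$-nilpotent. So $E'/p^2J$ is $\delta$-nilperfect. As $p^2J\subset pE'$, Proposition~\ref{prop:nilperf} and Lemma~\ref{lem:retract} give $\lt_{E'}=0$.
\end{proof}

\section{Flat cohomology of $\chW$}

In this section we analyze the fiber of $W(R)\to\lt_{W(R)}$ and identify it with the flat cohomology of $\chW$. We start with the functor that controls its first cohomology.

\subsection{The functor $M$}

Let $S$ be an $\FF_p$-algebra. Let $B_n=B_n\Omega^1_S\subset\Omega^1_S$ be the subgroup generated by the forms $x^{p^i-1}dx$ with $x\in S$ and $0\le i<n$. Thus $B_0=0$ and $B_1=dS$. The inverse Cartier operator
\[
C^{-1}\colon\Omega^1_S\to\Omega^1_S/B_1,\qquad x\,dy\mapsto x^py^{p-1}dy,
\]
carries $B_n$ onto $B_{n+1}/B_1$; compare \cite[0.2]{Ill}.

\begin{definition}
We set
\[
M(S)=\varinjlim\bigl(\Omega^1_S\xrightarrow{C^{-1}}\Omega^1_S/B_1\xrightarrow{C^{-1}}\Omega^1_S/B_2\xrightarrow{C^{-1}}\cdots\bigr),
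\]
and write $d\colon S\to M(S)$ for the composite $S\to\Omega^1_S\to M(S)$.
\end{definition}

The image of $dS$ in the $n$th term is $B_{n+1}/B_n$. Shifting the index therefore gives
\begin{equation}\label{eq:shift}
M(S)/dS\simeq M(S).
\end{equation}
Suppose $S$ is a filtered colimit of smooth $\FF_p$-algebras, for instance a polynomial ring or a field. By the Cartier isomorphism, $C^{-1}$ is then injective and $B_1\simeq S/S^p$. So all the transition maps are injective, and $B_{n+1}/B_n\simeq S/S^p$ naturally in $S$.

\begin{proposition}\label{prop:M}
Let $S$ be any $\FF_p$-algebra. An element $x\in S$ has $dx=0$ in $M(S)$ if and only if $x$ is a $p$th power in every residue field of $S$. Moreover, the following are equivalent:
\begin{enumerate}
\item $M(S)=0$.
\item The map $d\colon S\to M(S)$ is zero.
\item Every residue field of $S$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
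For $i<n$ and $y=a^{p^{n-i}}x$ we have $y^{p^i-1}dy=a^{p^n}x^{p^i-1}dx$. So $\Omega^1_S/B_n$ is an $S$-module on which $a$ acts by $a^{p^n}$. The same identity shows that this module commutes with localization, since denominators can be taken to be $p^n$th powers. The transition maps are $S$-linear. Thus $M(S)$ is an $S$-module whose formation commutes with localization, and $\Omega^1_S\to M(S)$ is $S$-linear.

The projections $\Omega^1_S/B_n\to\Omega^1_S/B_{n+1}$ commute with $C^{-1}$, so they induce an additive endomorphism $C$ of $M(S)$. The image of the $n$th term in $M(S)$ is obtained by applying $C^n$ to the image of $\Omega^1_S$. This proves that (1) and (2) are equivalent. It also gives the identity
\begin{equation}\label{eq:cartier}
dz=C^n(z^{p^n-1}dz)\quad\text{in }M(S),\qquad z\in S,\ n\ge0.
\end{equation}

Suppose that $x$ is a $p$th power in every residue field, but that $dx\ne0$ in $M(S)$. Localize at a prime that is minimal over the annihilator of $dx$. Then $S$ is local, $dx\neq0$, and each element of the maximal ideal $\mathfrak m$ has a power that kills $dx$. Write $x=y^p+z$ with $z\in\mathfrak m$. Then $dz=dx$ is killed by a power of $z$, so it vanishes by \eqref{eq:cartier}. This is a contradiction.

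Conversely, if $dx=0$ in $M(S)$ and $k$ is a residue field, then $dx=0$ in $\Omega^1_k\subset M(k)$, so $x\in k^p$. This proves the first assertion. It implies the equivalence of (2) and (3), since each residue field is generated as a field by the image of $S$.
\end{proof}

\subsection{The fiber of the taut derivation}

\begin{definition}
For a $\delta$-ring $A$ and a ring $R$, define objects of $D(\ZZ)$ by
\[
\cK(A)=\fib\bigl(d\colon A^\wedge_p\to\lt_A\bigr),\qquad \Phi(R)=\cK(W(R)).
\]
They are derived $p$-complete and have no cohomology in degrees $>1$.
\end{definition}

For a Cartier ring $A$, put $\bar A=A/(p,\hV A)$ and $N_A=\Omega^1_A[1/F]/p$. The formula for $F$ shows that $F$ lifts $C^{-1}$ modulo exact forms. Sending $F^{-n}\omega$ to the class of $\omega$ in $\Omega^1_{\bar A}/B_n$ thus defines a natural surjection of complexes in cohomological degrees $0$ and $1$,
\begin{equation}\label{eq:q}
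q\colon\bigl[A/p\xrightarrow{d}N_A\bigr]\longrightarrow\bigl[\bar A\xrightarrow{d}M(\bar A)\bigr].
\end{equation}

\begin{lemma}\label{lem:freecomp}
Let $A$ be a free Cartier ring and let $Z_A=\ker(d\colon A/p\to N_A)$. The following hold naturally in $A$.
\begin{enumerate}
\item $\cK(A)\quot p$ is the source of $q$.
\item The kernel of $q$ is quasi-isomorphic to $Z_A$, placed in degree $0$.
\item If $p>2$, then $Z_A\simeq\bigoplus_\NN\bar A$. If $p=2$, there is an exact sequence
\[
0\to\bar A_{\perf}\to Z_A\to\textstyle\bigoplus_\NN\bar A\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_0[\hV]$ and $S=A_0/p=\bar A$. Maps of free Cartier rings need not preserve $A_0$, so we use $A_0$ only to check properties of naturally defined maps.

By Proposition~\ref{prop:free}, $\lt_A$ is the $p$-completion of $\Omega^1_{A_0}[1/F]$, which is discrete and $p$-torsionfree. This proves (1), and shows that $N_A=\Omega^1_S[1/F]$. In $\lt_A$ we have $d\phi=pFd$. Apply this to the identities $\phi^2\hV(a)=p\phi(a)$ and $\phi^n(\sum V^ib_i)=\sum p^i\phi^{n-i}(b_i)$, the latter for $n\gg0$. Cancelling powers of $p$ and $F$ gives
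\begin{equation}\label{eq:d}
d\hV(a)=F^{-1}da,\qquad da=\sum_iF^{-i}db_i\quad\text{for }a=\sum_iV^ib_i\in A\subset A_0[V].
\end{equation}

Since $F$ lifts $C^{-1}$, it is injective on $\Omega^1_S$, and $B_n=\sum_{0\le i<n}F^idS$. The transition maps defining $M(S)$ are injective, so
\[
\ker(N_A\to M(S))=\bigcup_nF^{-n}B_n=\sum_{i\ge1}F^{-i}dS=d(\hV A),
\]
where the last equality follows from \eqref{eq:d}. The kernel of $q$ is thus the surjection $\hV(A/p)\to d(\hV A)$, whose kernel is $\hV Z_A$ by \eqref{eq:d}. Now $\hV$ is injective on $A/p$, because $A/\hV$ is $p$-torsionfree. This proves (2).

For (3), we first note that for $b_0,\dots,b_n\in S$,
\begin{equation}\label{eq:kernel}
\sum_iF^{-i}db_i=0\ \text{ in }N_A\quad\Longleftrightarrow\quad b_0,\dots,b_n\in S^p.
\end{equation}
Indeed, the left side implies $F^ndb_0\in B_n$. Hence $db_0=0$ by injectivity of the transition maps, and we apply $F$ and use induction on $n$. The converse is clear.

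If $p>2$, then $\phi$ kills $\hV A$ modulo $p$. So there is a natural map
\[
\sigma\colon\textstyle\bigoplus_\NN\bar A\to A/p,\qquad(a_i)\mapsto\sum_i\hV^i(\phi a_i).
\]
It is injective with image $\bigoplus_i V^i(S^p)$, which is $Z_A$ by \eqref{eq:d} and \eqref{eq:kernel}.

Let $p=2$. By \eqref{eq:two}, the rule $a^{1/2^i}\mapsto\hV^i(\two a)$ gives a well-defined natural map $\iota\colon\bar A_{\perf}\to A/2$. Reducing \eqref{eq:nu} modulo $2$ and using \eqref{eq:hVV}, we obtain an exact sequence
\[
0\to S_{\perf}\xrightarrow{\iota}A/2\to\textstyle\bigoplus_{i\ge0}V^iS\xrightarrow{\nu}S_{\perf}\to0.
\]
By \eqref{eq:d} and \eqref{eq:kernel}, the image of $\iota$ lies in $Z_A$, and $Z_A/\operatorname{im}\iota$ is the kernel of $\nu$ on $\bigoplus_iV^i(S^2)$. The formula for $\sigma$ now defines a natural map to $(A/2)/\operatorname{im}\iota$, since $\phi\hV=\two$. By \eqref{eq:hVV}, this map is
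\[
(b_i)\longmapsto b_0^2+\sum_{i\ge1}\bigl(V^{i+1}(b_i^4)-V^i(b_i^2)\bigr).
\]
It is an isomorphism onto $Z_A/\operatorname{im}\iota$, by the telescope presentation of $\varinjlim_\phi S^2=S_{\perf}$.
\end{proof}

For a functor $G$ on polynomial $\FF_p$-algebras that commutes with filtered colimits, let $\LL G$ denote its left derived functor on animated $\FF_p$-algebras.

\begin{proposition}\label{prop:filtration}
Let $A$ be any Cartier ring and put $S=(A/\hV)\quot p$. There is a natural fiber sequence
\[
Z\to\cK(A)\quot p\to\fib\bigl(d\colon S\to\LL M(S)\bigr).
\]
Here $Z\simeq\bigoplus_\NN S$ naturally if $p>2$. If $p=2$, there is a natural fiber sequence $S_{\perf}\to Z\to\bigoplus_\NN S$.
\end{proposition}

\begin{proof}
Let $A_\bullet\to A$ be the standard resolution by free Cartier rings. Then $\cK(A)\quot p$ is the geometric realization of $\cK(A_\bullet)\quot p$, because the cotangent complex commutes with realizations. Since $\hV$ is always injective, $A_\bullet/\hV$ is a resolution of $A/\hV$ by polynomial rings. Hence $\bar A_\bullet$ is a polynomial resolution of $S$. Now apply Lemma~\ref{lem:freecomp} termwise.
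\end{proof}

\begin{corollary}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item For every Cartier ring $A$, the unit $A\to W(A/\hV)$ induces $\cK(A)\xrightarrow{\sim}\Phi(A/\hV)$.
\item If a sifted cocone of rings becomes a colimit diagram after applying $-\quot p$, then it also does after applying $\Phi(-)\quot p$. In particular, $\Phi$ inverts maps that are equivalences modulo $p$.
\item For every ring $R$, we have $H^1(\Phi(R))/p\simeq M(R/p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The graded pieces in Proposition~\ref{prop:filtration} are functors of $S$ that commute with sifted colimits. This gives (1) and (2). For (3), take $A=W(R)$. Since $H^2(\Phi(R))=0$ and $Z$ is connective,
\[
H^1(\Phi(R))/p=H^1(\Phi(R)\quot p)=\operatorname{coker}\bigl(R/p\to H_0\LL M(S)\bigr).
\]
The functor $\Omega^1$ commutes with reflexive coequalizers and $B_n$ preserves surjections, so $H_0\LL M(S)=M(R/p)$. We conclude by \eqref{eq:shift}.
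\end{proof}

\subsection{Descent and continuity}

\begin{proposition}\label{prop:descent}
The functor $\Phi$ is a sheaf for the fpqc topology.
\end{proposition}

\begin{proof}
It is enough to check the graded pieces of $\Phi(R)\quot p$. Put $S=R\quot p$. This is a sheaf in $R$, with homology in degrees $0$ and $1$. Totalizations commute with filtered colimits of uniformly bounded complexes, so $\bigoplus_\NN S$ and $S_{\perf}$ are sheaves too.

The functor $\LL M$ is the cofiber of an endomorphism of $\bigoplus_n\LL(\Omega^1/B_n)$, and there is a triangle
\[
\textstyle\bigoplus_n\LL B_n(S)\to\bigoplus_nL_{S/\FF_p}\to\bigoplus_n\LL(\Omega^1/B_n)(S).
\]
Each $\LL B_n(S)$ is naturally a finite extension of copies of the cofiber of $\phi\colon S\to S$. It is therefore a sheaf with homology in degrees $0,1,2$. By this uniform bound, the first term is a sheaf. The second term is $(L_R\otimes_\ZZ\ZZ[t])\quot p$, a natural direct summand of $L_{R[t]}\quot p$. It is a sheaf because the cotangent complex satisfies fpqc descent \cite[Th.~3.1]{BMS}, and $R\mapsto R[t]$ preserves fpqc covers and their \v Cech conerves.
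\end{proof}

\begin{proposition}\label{prop:cont}
If $R$ has bounded $p$-power torsion, then $\Phi(R)\xrightarrow{\sim}R\varprojlim_n\Phi(R/p^n)$.
\end{proposition}

\begin{proof}
A map $Y\to Y'$ of $1$-truncated animated algebras that is zero on $\pi_1$ factors through $\pi_0Y$. Indeed, it extends over $2$-cells that kill $\pi_1Y$, and we then take the $1$-truncation. So if $\{Y_n\}$ is a tower of such algebras with $\{\pi_1Y_n\}$ pro-zero, then $\{Y_n\}\to\{\pi_0Y_n\}$ is a pro-isomorphism in the homotopy category.

This applies to the rings $R\otimes^\LL\ZZ/p^n$ and to the $\FF_p$-algebras $\ZZ/p^n\otimes^\LL\FF_p$. Hence both maps
\[
R\quot p\to\{R\otimes^\LL\ZZ/p^n\otimes^\LL\FF_p\}_n\to\{(R/p^n)\quot p\}_n
\]
are pro-isomorphisms in the homotopy category of animated $\FF_p$-algebras. Any functor to $D(\ZZ)$ takes the composite to a pro-isomorphism on homology groups, and so to an equivalence in the limit. Apply this to the graded pieces in Proposition~\ref{prop:filtration}.
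\end{proof}

\subsection{Comparison with $\chW$}

\begin{theorem}\label{thm:flat}
If $R$ is $p$-nilpotent, then $\Phi(R)\simeq R\Gamma_{\mathrm{fpqc}}(\Spec R,\chW)$ naturally in $R$. If $R$ is nilperfect, this complex is $\chW(R)$. If $R$ is $p$-complete with bounded $p$-power torsion, then $\Phi(R)\simeq R\Gamma(\Spf R,\chW)$.
\end{theorem}

\begin{proof}
For nilperfect $R$, Corollary~\ref{cor:basic}(1) and Proposition~\ref{prop:nilperf} give natural equivalences
\[
\Phi(R)\xleftarrow{\sim}\cK(\chW(R))\xrightarrow{\sim}\chW(R).
\]
For $p$-nilpotent $R$, the \v Cech conerve of the cover $R\to R'$ of Construction~\ref{cons:cover} consists of nilperfect rings. So $\Phi(R)$ lies in cohomological degrees $\ge0$, by Proposition~\ref{prop:descent}. Thus $\Phi$ is a bounded below sheaf of complexes on $p$-nilpotent rings, and its only cohomology sheaf is $\chW$ in degree $0$. Hence $\Phi=R\Gamma(-,\chW)$. The last assertion follows from Proposition~\ref{prop:cont}.
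\end{proof}

\begin{proposition}\label{prop:amplitude}
For every derived $p$-complete ring $R$, the complex $\Phi(R)$ has cohomology only in degrees $0$ and $1$. For every $A\in\cC$, the complex $\lt_A$ has homology only in degrees $0$ and $1$.
\end{proposition}

\begin{proof}
We claim that for every ring $R$ there is a natural equivalence
\begin{equation}\label{eq:pd}
\fib\bigl(\Phi(R)\to\Phi(R/p^2)\bigr)\simeq\bigl(\textstyle\bigoplus_\NN p^2R\bigr)^\wedge_p.
\end{equation}
If $R$ is nilperfect, the canonical divided powers $\gamma_i$ on $p^2R$ vanish identically for $i\gg0$. For such an ideal $I$, \cite[Prop.~3.44]{BMV} gives a natural exact sequence $0\to\bigoplus_\NN I\to\chW(R)\to\chW(R/I)\to0$. This is \eqref{eq:pd} for nilperfect $R$. Descent along the functorial cover $R\to R'$ extends it to $p$-nilpotent rings. Proposition~\ref{prop:cont} extends it to rings with bounded $p$-power torsion, which include the finitely generated $\ZZ_{(p)}$-algebras. Modulo $p$ both sides commute with filtered colimits, and the claim follows.

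If $R$ is derived $p$-complete, the Tate module of $\bigoplus_\NN p^2R$ embeds in $\prod_\NN T_pR=0$. So the right side of \eqref{eq:pd} is discrete. Together with Theorem~\ref{thm:flat} for $R/p^2$, this shows that $\Phi(R)$ has no cohomology in negative degrees, which proves the first assertion. The second follows from the triangle $\Phi(A/\hV)\to A\to\lt_A$.
\end{proof}

\section{Universal property of $\chW$}

We now prove the theorems of the introduction. Fix a derived $p$-complete ring $R$, and let $\cC_R$ be the category of pairs $(A,f)$ with $A\in\cC$ and $f\in h_R(A)$. By Corollary~\ref{cor:basic}(1), each pair gives a map
\begin{equation}\label{eq:c}
c\colon\Phi(R)\xrightarrow{f}\Phi(A/\hV)\xleftarrow{\sim}\cK(A)\to A,
\end{equation}
which is natural in $(R,A,f)$. For a cosimplicial object $A^\bullet$ of $\cC_R$ we thus get $c\colon\Phi(R)\to\Tot A^\bullet$.

\subsection{A \v Cech--Alexander complex}

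\begin{construction}
Call a subset $X\subset R$ \emph{admissible} if the functor
\[
\cC_R\to\mathrm{Set},\qquad(A,f)\mapsto\{\text{maps of sets }s\colon X\to A\text{ lifting }f|_X\}
\]
is corepresented by an object $D$. For instance, $X=\emptyset$ is admissible exactly when $h_R$ is corepresentable. The set $X=R$ is always admissible. Indeed, as $\hV$ is injective, we can take for $D$ the object of $\cC$ with generators $s(x),u_{x,y},v_{x,y},w$ and relations
\[
s(x+y)-s(x)-s(y)=\hV u_{x,y},\qquad s(xy)-s(x)s(y)=\hV v_{x,y},\qquad s(1)-1=\hV w.
\]

Fix an admissible $X$. Lifts always exist, so $D$ maps to every object $A$ of $\cC_R$. Two lifts differ by a unique element of $\hV(A)^X$. Hence the coproduct $A\sqcup D$ exists in $\cC_R$, and is obtained from $A$ by freely adjoining variables indexed by $X$. Let $D^\bullet$ be the cosimplicial object with $D^m=D^{\sqcup(m+1)}$. It carries universal lifts $s_0,\dots,s_m\colon X\to D^m$.
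\end{construction}

For $A\in\cC_R$, the map $A\to A\sqcup D$ has a retraction. So the map from $A$ to its \v Cech conerve $A\sqcup D^\bullet$ is a cosimplicial homotopy equivalence. For a cosimplicial object $A^\bullet$ of $\cC_R$, the termwise coproduct gives a natural diagram
\begin{equation}\label{eq:zigzag}
D^\bullet\longrightarrow A^\bullet\sqcup D^\bullet\xleftarrow{\ \sim\ }A^\bullet.
\end{equation}
The right arrow is a quasi-isomorphism, by the Eilenberg--Zilber theorem.

Extend $h_R$ to $\cC^\Delta$ by $h_R(A^\bullet)=\Hom(R,H^0(A^\bullet/\hV))$. Since $\hV$ is injective, this functor inverts quasi-isomorphisms and descends to $\cD$. The constant functor $\cC\to\cC^\Delta$ is fully faithful, and its right adjoint $H^0$ also inverts quasi-isomorphisms. The adjunction therefore descends to $\cD$, which shows that $\cC\to\cD$ is fully faithful.

\begin{lemma}\label{lem:corep}
The object $D^\bullet$ corepresents $h_R$ on $\cD$.
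\end{lemma}

\begin{proof}
The tautological element of $h_R(D^\bullet)$ gives $\epsilon\colon\Map_\cD(D^\bullet,-)\to h_R$. The category of elements of $h_R$ on $\cC^\Delta$ is $(\cC_R)^\Delta$. Diagram \eqref{eq:zigzag} defines a cone from $D^\bullet$ to the functor $(\cC_R)^\Delta\to\cD$. Equivalently, it defines a transformation $\eta\colon h_R\to\Map_\cD(D^\bullet,-)$ of functors on $\cC^\Delta$, and hence of functors on the localization $\cD$.

Since \eqref{eq:zigzag} lies in $(\cC_R)^\Delta$, we have $\epsilon\eta=\mathrm{id}$. By the Yoneda lemma, $\eta\epsilon$ is induced by the endomorphism $D^\bullet\to D^\bullet\sqcup D^\bullet\xleftarrow{\sim}D^\bullet$. By symmetry the first arrow is also a quasi-isomorphism. So $\eta\epsilon$ is an equivalence, and hence so is $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:LD}
The complex $\lt_{D^m}$ is the $p$-completion of the free $(D^m)_{\perf}[F^{\pm1}]$-module on the elements $ds_i(x)$, for $0\le i\le m$ and $x\in X$.
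\end{lemma}

\begin{proof}
Let $N$ be this completed free module. It is discrete, since perfect $\delta$-rings are $p$-torsionfree. Let $N'$ be the cofiber of $N\to\lt_{D^m}$. By Proposition~\ref{prop:amplitude}, $N'$ has homology only in degrees $0$ and $1$.

Let $I$ be a derived $p$-complete $(D^m)_{\perf}[F^{\pm1}]$-module, and let $D'\to D^m$ be a taut extension by $I$. By Lemma~\ref{lem:lift}, it is a map in $\cC_R$, and its $\delta$-sections are its sections in $\cC_R$. By the universal property of $D^m$, these correspond bijectively to arbitrary choices of preimages of the $s_i(x)$. Hence $\Ext^1(\lt_{D^m},I)=0$, and $\Hom(\lt_{D^m},I)\to\Hom(N,I)$ is bijective. It follows that $\Hom(N',I)=\Ext^1(N',I)=0$. Taking $I=H_0(N')$ and then $I=H_1(N')$ gives $N'=0$.
\end{proof}

\begin{proposition}\label{prop:CA}
The map $c\colon\Phi(R)\to\Tot D^\bullet$ is an equivalence. In particular, if $A\in\cC$ corepresents $h_R$, then $c\colon\Phi(R)\xrightarrow{\sim}A$.
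\end{proposition}

\begin{proof}
The map $c$ is the composite
\[
\Phi(R)\to\Tot\Phi(D^\bullet/\hV)\simeq\Tot\cK(D^\bullet)\to\Tot D^\bullet.
\]
The functor $A\mapsto A/\hV$ from $\cC_R$ to derived $p$-complete $R$-algebras has right adjoint $W$, so it preserves coproducts. Thus $D^\bullet/\hV$ is the \v Cech conerve of $R\to D/\hV$ in that category. Any map $D\to W(R)$ in $\cC_R$ gives a retraction $D/\hV\to R$. The conerve is therefore split, and the first arrow is an equivalence.

The cofiber of the last arrow is $\Tot\lt_{D^\bullet}$. By Lemma~\ref{lem:LD}, $\lt_{D^\bullet}\quot p$ is the cosimplicial abelian group
\[
[m]\longmapsto\bigl((D^m)_{\perf}[F^{\pm1}]/p\bigr)^{\oplus X}\otimes_\ZZ\ZZ^{\oplus\{0,\dots,m\}}.
\]
The second factor is the \v Cech conerve of $0\to\ZZ$ in abelian groups, so it is cosimplicially homotopy equivalent to zero. The same then holds for the termwise tensor product. As $\Tot\lt_{D^\bullet}$ is derived $p$-complete, it vanishes. The last assertion is the case $X=\emptyset$.
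\end{proof}

\subsection{Arbitrary $p$-complete rings}\label{ss:general}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:descent} and Corollary~\ref{cor:basic}(2) give $\Phi(R)\simeq\Tot\Phi(R^\bullet)$. Theorem~\ref{thm:BMV} and Proposition~\ref{prop:CA}, applied to $R^m$, give $\Phi(R^m)\simeq\chW(R^m)$. So, regarding $\chW(R^\bullet)$ as a cosimplicial object of $\cC_R$, we have
\begin{equation}\label{eq:cW}
c\colon\Phi(R)\xrightarrow{\sim}\Tot\chW(R^\bullet).
\end{equation}
The remaining assertions are Proposition~\ref{prop:amplitude}, Corollary~\ref{cor:basic}(3), and Theorem~\ref{thm:flat}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:B}]
Consider the following instance of \eqref{eq:zigzag}:
\begin{equation}\label{eq:compare}
D^\bullet\longrightarrow\chW(R^\bullet)\sqcup D^\bullet\xleftarrow{\ \sim\ }\chW(R^\bullet).
\end{equation}
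The three totalizations receive compatible maps $c$ from $\Phi(R)$. The outer two maps are equivalences, by Proposition~\ref{prop:CA} and \eqref{eq:cW}. Hence the left arrow is also a quasi-isomorphism. We conclude by Lemma~\ref{lem:corep}.
\end{proof}

\subsection{Rings with perfect residue fields}\label{ss:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We identify $\Tot\chW(R^\bullet)$ with $\Phi(R)$ by \eqref{eq:cW}.

(1)$\Rightarrow$(2). Suppose $A$ corepresents $h_R$. For every derived $p$-complete ring $T$ we have $\Hom(A/\hV,T)=\Hom_\cC(A,W(T))=\Hom(R,T)$. So $R\simeq A/\hV$, and $A$ is initial in (2).

(2)$\Rightarrow$(5). Let $A$ be initial. By Lemma~\ref{lem:lift}, every taut extension of $A$ splits uniquely. So $H_0(\lt_A)=H_1(\lt_A)=0$, and $\lt_A=0$ by Proposition~\ref{prop:amplitude}. Hence $\Phi(R)\simeq\cK(A)\simeq A$ is discrete.

(5)$\Rightarrow$(1). By Theorem~\ref{thm:C}, the map $\chW(R)\to\chW(R^\bullet)$ is a quasi-isomorphism. Since $\cC\to\cD$ is fully faithful, the first assertion of Theorem~\ref{thm:B} shows that $\chW(R)$ corepresents $h_R$ on $\cC$. This also identifies the universal object.

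(3)$\Leftrightarrow$(5). The group $H^1(\Phi(R))$ is derived $p$-complete, so it vanishes if and only if it vanishes modulo $p$. Now use Corollary~\ref{cor:basic}(3) and Proposition~\ref{prop:M}.

(5)$\Rightarrow$(4). Take cohomology in the exact sequence $0\to\chW(R^\bullet)\xrightarrow{\hV}\chW(R^\bullet)\to R^\bullet\to0$, and use $H^0(R^\bullet)=R$.

(4)$\Rightarrow$(3). Apply the naturality of \eqref{eq:c} to $\chW(R^0)\to W(R^0)\leftarrow W(R)$. Since $R\subset R^0$, this identifies $\chW(R)\to R$ with the composite $H^0\Phi(R)\to W(R)\to R$. The image of $H^0\Phi(R)$ in $W(R)$ is killed by $d\colon W(R)\to N_{W(R)}$. By \eqref{eq:q}, its image in $R/p$ is killed by $d\colon R/p\to M(R/p)$. So (4) forces the latter map to be zero, and Proposition~\ref{prop:M} gives (3).
\end{proof}

\subsection{Derived $\delta$-Cartier rings}\label{ss:derived}

It remains to prove the second assertion of Theorem~\ref{thm:B}. Nothing above depends on this subsection. We assume $p>2$ and work over $\ZZ$.

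We use right-left extension of functors, for which see \cite[\S3]{BM}, \cite[\S2]{BCN}, and \cite[\S4.2]{Rak}. Let $k$ be $\ZZ$ or the commutative polynomial ring $\ZZ[v]$. Let $\Theta$ be a functor from finite free $k$-modules to abelian groups that is an increasing union of functors of finite degree. Then $\Theta$ extends to a functor $\Theta^{RL}\colon D(k)\to D(\ZZ)$ with the following properties. It preserves sifted colimits. It preserves finite totalizations of cosimplicial finite free modules, and on such totalizations it is the right Kan extension of $\Theta$. It is a filtered colimit of functors that are $n$-excisive for various $n$.

Let $\cE$ be the $\infty$-category of derived $\delta$-Cartier rings \cite[\S\S1.2, 2.2]{Mag}. It consists of the algebras over a monad $T$ on $D(\ZZ)$, whose underlying functor is the right-left extension of the free $\delta$-Cartier ring functor. Its discrete objects are the ordinary $\delta$-Cartier rings. The underlying complex of $A\in\cE$ has a natural endomorphism $V$, and the cofiber $A/V$ is naturally a derived ring. We call $A$ \emph{$p$-complete} if its underlying complex is derived $p$-complete.

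\begin{theorem}\label{thm:derived}
Let $R$ be a derived $p$-complete ring and let $A\in\cE$ be $p$-complete. Then
\[
\Map_\cE(\Tot\chW(R^\bullet),A)\xrightarrow{\sim}\Map(R,A/V).
\]
\end{theorem}

\begin{proof}
The functor $A\mapsto A/V$ on $\cE$ preserves limits and filtered colimits, so it has a left adjoint $\mathcal L$. By \eqref{eq:compare} we may replace $\chW(R^\bullet)$ by $D^\bullet$. The structure map $R\to(\Tot D^\bullet)/V$ gives
\[
\gamma_R\colon\mathcal L(R)\to\Tot D^\bullet.
\]
This is natural in $R$ if we take $X=R$. We must show that $\Map_\cE(\gamma_R,A)$ is an equivalence.

Let $G\colon D(\ZZ[v])\to\cE$ be the left adjoint of the forgetful functor, where $v$ acts by $V$. Then $G(\ZZ[v]\otimes K)=T(K)$ for $K\in D(\ZZ)$. The restriction $\Theta$ of $G$ to finite free $\ZZ[v]$-modules takes values in ordinary free $\delta$-Cartier rings. An element of $\Theta(\ZZ[v]^r)$ is an $r$-ary operation built from the ring operations, $\delta$, and $V$. It is a polynomial map of abelian groups of bounded degree, so it generates a subfunctor of $\Theta$ of finite degree. Hence $\Theta$ is an increasing union of functors of finite degree, and so is its restriction to finite free $\ZZ$-modules.

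\emph{Step 1: Reduction modulo $p$.} An $n$-excisive functor $D(\ZZ)\to D(\ZZ)$ preserves equivalences modulo $p$. Indeed, its Goodwillie layers have the form $K\mapsto\ell(K,\dots,K)_{h\Sigma_j}$ with $\ell$ exact in each variable. So $T$ also preserves equivalences modulo $p$. The bar resolution gives $\Map_\cE(Y,A)=\Tot\Map_{D(\ZZ)}(T^\bullet Y,A)$ for $Y\in\cE$. As $A$ is $p$-complete, it suffices to show that $\gamma_R$ is an equivalence modulo $p$.

\emph{Step 2: Polynomial rings.} Let $P=\ZZ[x_1,\dots,x_r]$ and $K=\fib(v\colon\ZZ[v]^r\to\ZZ[v]^r)$. Then $\mathcal L(P)=G(K)$, because both corepresent $Y\mapsto\Omega^\infty(Y/V)^r$. Let $K^\bullet$ be the \v Cech conerve of $K\to\ZZ[v]^r$. It consists of finite free modules, and its normalized complex is $\ZZ[v]^r\xrightarrow{v}\ZZ[v]^r$. We claim that
\begin{equation}\label{eq:GK}
G(K)\xrightarrow{\sim}\Tot G(K^\bullet).
\end{equation}
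On finite totalizations of finite free modules, right Kan extension gives a natural map $G\to\Theta^{RL}$. It is an equivalence on $\ZZ[v]^s[-1]$ for every $s$. Indeed, this object is the finite totalization of a cosimplicial finite free module induced from $\ZZ$, and $T$ preserves such totalizations. Now $K$ is the cofiber of $v$ on $\ZZ[v]^r[-1]$, so it is the realization of a simplicial object with terms of the form $\ZZ[v]^s[-1]$. Both $G$ and $\Theta^{RL}$ preserve realizations. Hence $G(K)\simeq\Theta^{RL}(K)$, which is \eqref{eq:GK}.

The free $\delta$-Cartier ring $G(K^m)$ classifies a map $f\colon P\to Y/V$ together with $m+1$ lifts of each $f(x_i)$. So $X=\{x_1,\dots,x_r\}$ is admissible for $P^\wedge_p$, with $D^\bullet=G(K^\bullet)^\wedge_p$. By Proposition~\ref{prop:CA}, enlarging $X$ to $P^\wedge_p$ changes $D^\bullet$ by a quasi-isomorphism. Therefore \eqref{eq:GK} shows that the composite
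\[
\mathcal L(P)\to\mathcal L(P^\wedge_p)\xrightarrow{c^{-1}\gamma}\Phi(P^\wedge_p)
\]
is an equivalence modulo $p$.

\emph{Step 3: Conclusion.} The underlying complex of $\mathcal L$ commutes with sifted colimits. By Corollary~\ref{cor:basic}(2), the conclusion of Step~2 therefore extends to polynomial rings on arbitrary sets. Choose a polynomial resolution $P_\bullet\to R$. Applying Corollary~\ref{cor:basic}(2) to $(P_\bullet)^\wedge_p\to R$ shows that $c^{-1}\gamma_R\colon\mathcal L(R)\to\Phi(R)$ is an equivalence modulo $p$. By Step~1, this proves the theorem.
\end{proof}

\end{document}
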